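\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ver}{V}
\DeclareMathOperator{\Edg}{E}
\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\fin}{fin}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\away}{\Edg_{\mathrm{away}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{recalltheorem}{Theorem~\ref{thm:main}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[On the root polytope formula for the Alexander polynomial]{On the root polytope formula for the Alexander polynomial of an Eulerian digraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

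\begin{document}

\begin{abstract}
Murasugi and Stoimenow (2003) extended the Alexander polynomial of special alternating links to all Eulerian digraphs. Hafner, M\'esz\'aros, and Vidinas (2024) expressed this polynomial as a weighted sum of volumes of root polytopes. We give a short, self-contained proof of their formula. A single height function, the flow that sends one unit from the root to every other vertex, triangulates all of the root polytopes at once, and the formula then follows from the binomial theorem. Neither the BEST Theorem nor T\'othm\'er\'esz's volume formula is needed. We also give a short proof of their weight-preserving bijection between the states of Crowell (1959) and Kauffman (1983).
\end{abstract}

\maketitle

\section{Introduction}

The Alexander polynomial of a special alternating link is a generating function for the spanning trees of a planar Eulerian digraph \cite{MS}. This generating function makes sense without planarity, and Hafner, M\'esz\'aros, and Vidinas \cite{HMV} showed that for every Eulerian digraph it can be computed from volumes of root polytopes. The purpose of this paper is to derive their theorem directly from the definitions.

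\subsection{Graph theory conventions}
Digraphs are finite and may have loops and multiple edges. An edge $e$ runs from $\init(e)$ to $\fin(e)$. A digraph is \textbf{Eulerian} if it is connected and indegree equals outdegree at every vertex. Throughout, $D$ is an Eulerian digraph with edge set $E$ and a fixed root $r\in\Ver(D)$.

A \textbf{spanning tree} $T\subset E$ is a spanning tree of the underlying undirected graph. Each edge of $T$ has a \textbf{parent} end, which is the one nearer to $r$ in $T$, and a \textbf{child} end. We write $\away(T)$ for the set of edges of $T$ directed from parent to child, and call $T$ an \textbf{arborescence} if $\away(T)=T$. A \textbf{circulation} is a function $E\to\R$ whose inflow equals its outflow at every vertex.

\subsection{The polynomial $P_D$ and root polytopes}
The \textbf{Alexander polynomial} of $D$, introduced by Murasugi and Stoimenow \cite{MS}, is
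\begin{equation}\label{eq:PD}
P_D(t)=\sum_{T}t^{|\away(T)|},
\end{equation}
where $T$ runs over the spanning trees of $D$. It does not depend on $r$, but we will not assume this.

Let $M^*$ be the dual of the oriented graphic matroid of $D$. Its bases are the complements of the spanning trees, and its signed circuits are the minimal cuts of $D$, with each edge signed by the direction in which it crosses the cut. Let $A$ be a totally unimodular matrix representing $M^*$, with columns $a_e$ for $e\in E$. The \textbf{rank} of $S\subset E$ is the rank of the submatrix with columns indexed by $S$. The \textbf{root polytope} of this submatrix \cite{P,T} is
\[Q_S=\conv\{a_e \mid e\in S\}.\]
We write $\Vol(Q_S)$ for its volume in its affine hull, normalized so that unimodular simplices have volume $1$.

\begin{theorem}[{\cite[Theorem 1.7]{HMV}}]\label{thm:main}
For every Eulerian digraph $D$ and every totally unimodular matrix $A$, of rank $m$, that represents $M^*$,
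\[P_D(t)=\sum_{\substack{S\subset E\\ S\text{ of rank }m}}\Vol(Q_S)\,(t-1)^{|S|-m}.\]
\end{theorem}

If $D$ has no edges, both sides equal $1$ under the convention $\Vol(\emptyset)=1$. From now on $E\neq\emptyset$, so that $m\geq1$.

\subsection{Earlier proofs and the present one}
The proof in \cite{HMV} has three ingredients. The first is an inclusion-exclusion formula for the coefficients of $P_D$ in terms of contractions of $D$. The second is the palindromicity of $P_D$, obtained there from the BEST Theorem. The third is T\'othm\'er\'esz's theorem \cite[Theorem 4.1]{T} that the complements of the arborescences triangulate $Q_E$, which is applied to every contraction. Her theorem extends the planar case due to K\'alm\'an and Murakami \cite{KM}, and her proof orders the spanning trees by a burning algorithm.

A second route passes through the external semi-activity polynomial $f_A(t)$ of Li and Postnikov \cite{LP}, which is defined using an auxiliary generic vector. K\'alm\'an, M\'esz\'aros, and Postnikov \cite[Theorem 5.3]{KMP} prove that $P_D=f_A$ by constructing a suitable ordering of the edges. It then remains to convert $f_A$ into a sum of volumes. According to \cite{HMV}, this is done in \cite{LP} for planar bipartite graphs. For general $A$ it can be extracted from the work of Gao and Yuan \cite{GY}, who write $f_A$ as an integral of $h$-polynomials of simple polytopes.

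\medskip

Our proof needs no contractions, orderings, or integration. We lift the points $a_e$ to heights given by one explicit flow. The hyperplane through the lifted points indexed by the complement of a spanning tree $T$ then passes below exactly those points that are indexed by $\away(T)$. This determines the lower hull of every subconfiguration, and hence every volume in Theorem \ref{thm:main}.

The tools themselves are classical. Lifting is the usual construction of regular triangulations \cite[Chapter 2]{DRS}, and the flow comes from the linear programming formulation of the shortest path tree problem \cite{AMO}. The closing binomial sum is the one that computes the $h$-vector of a simple polytope, and it is used in that form in \cite{GY}. Our contribution is to take this flow as the height function, which reduces all of the graph theory to one identity, equation \eqref{eq:key}.

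\medskip

\noindent\textbf{Roadmap of the paper.} In Section \ref{sec:background} we prove two standard lemmas. In Section \ref{sec:proof} we prove Theorem \ref{thm:main} and record its consequences. Section \ref{sec:bij} is independent of these and gives a short proof of the bijection of \cite{HMV} between the Crowell and Kauffman states.

\section{On circulations and lower hulls}\label{sec:background}

Let $W$ be the column space of $A$. For a spanning tree $T$, put $\Delta_T=Q_{E\setminus T}$.

\begin{lemma}\label{lem:linear}
Every circulation has the form $e\mapsto\ell(a_e)$ for a linear functional $\ell$ on $W$. The points $a_e$ lie in an affine hyperplane $X$ of $W$ that misses the origin, and each $\Delta_T$ is a unimodular simplex of full dimension in $X$.
\end{lemma}

\begin{proof}
The kernel of $A$ is spanned by the linear dependences supported on circuits. By Cramer's rule and total unimodularity, each of these can be scaled to have coefficients $\pm1$, and it is then the signed indicator vector of a cut. A circulation has net flow zero across every cut. It is therefore orthogonal to $\ker A$ and lies in the row space of $A$, which is the first claim.

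Since $D$ is Eulerian, the constant function $1$ is a circulation. We take $X=\{\ell=1\}$ for the corresponding functional $\ell$. Finally, the columns indexed by $E\setminus T$ form a basis of $W$ and have a maximal minor equal to $\pm1$. By Cramer's rule they form a basis of the lattice of integer points of $W$, so $\Delta_T$ is unimodular.
\end{proof}

As $X$ misses the origin, the points $a_e$ with $e\in S$ affinely span $X$ if and only if $S$ has rank $m$. Fix such a set $S$ and a height function $\rho\colon E\to\R$. A \textbf{lower support} of $S$ is an affine function $\ell\colon X\to\R$ such that $\ell(a_e)\leq\rho(e)$ for all $e\in S$, and such that the \textbf{cell}
\[C_\ell=\conv\{a_e\mid e\in S,\ \ell(a_e)=\rho(e)\}\]
has full dimension in $X$.

\begin{lemma}\label{lem:hull}
The cells cover $Q_S$, and the cells of distinct lower supports have disjoint interiors.
\end{lemma}

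\begin{proof}
Let $\widehat Q\subset X\times\R$ be the set of points lying in, or vertically above, $\conv\{(a_e,\rho(e))\mid e\in S\}$. This is a full-dimensional polyhedron. Each of its nonvertical facets lies on the graph of a lower support $\ell$ and projects onto $C_\ell$. The lowest point of $\widehat Q$ over a given point of $Q_S$ lies on a nonvertical facet, since otherwise it could be moved down. Hence the cells cover $Q_S$.

If $\ell\neq\ell'$ are lower supports, then $\ell'\leq\ell$ on $C_\ell$, because this holds at the vertices of $C_\ell$. Likewise $\ell\leq\ell'$ on $C_{\ell'}$. So $C_\ell\cap C_{\ell'}$ lies in the set $\{\ell=\ell'\}$, which has empty interior.
\end{proof}

\section{$P_D(t)$ as a sum of volumes}\label{sec:proof}

\subsection{The height function}
Given a spanning tree $T$, send one unit of flow from $r$ to each other vertex along the path in $T$. Let $f_T(e)$ be the total flow through $e$, counted as negative when it runs against the direction of $e$. Every edge of $T$ is used at least once, and always from parent to child. Thus
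\begin{equation}\label{eq:signs}
f_T(e)\ \begin{cases}
=0 & \text{if } e\notin T,\\
>0 & \text{if } e\in\away(T),\\
<0 & \text{if } e\in T\setminus\away(T).
\end{cases}
\end{equation}

Fix one spanning tree $T_0$ and take $\rho=f_{T_0}$ as the height function. The net inflow of $f_T$ is $1$ at each vertex other than $r$ and $1-|\Ver(D)|$ at $r$, whatever $T$ is. Hence $\rho-f_T$ is a circulation, and Lemma \ref{lem:linear} gives an affine function $\ell_T$ on $X$ with
\begin{equation}\label{eq:key}
\rho(e)-\ell_T(a_e)=f_T(e)\qquad\text{for all }e\in E.
\end{equation}

\begin{proposition}\label{prop:volume}
If $S\subset E$ has rank $m$, then $\Vol(Q_S)$ is the number of spanning trees $T$ such that
\begin{equation}\label{eq:interval}
E\setminus T\ \subset\ S\ \subset\ (E\setminus T)\cup\away(T).
\end{equation}
\end{proposition}

\begin{proof}
A lower support of $S$ agrees with $\rho$ on some basis $E\setminus T\subset S$. So does $\ell_T$, by \eqref{eq:signs} and \eqref{eq:key}, and therefore the two functions are equal. Conversely, if $E\setminus T\subset S$, then $\ell_T$ is a lower support if and only if $f_T\geq0$ on $S$, which is the second inclusion in \eqref{eq:interval}. Since $f_T$ vanishes exactly on $E\setminus T$, distinct trees give distinct functions $\ell_T$, and the cell of $\ell_T$ is $\Delta_T$. By Lemma \ref{lem:hull}, the simplices $\Delta_T$ with $T$ as in \eqref{eq:interval} cover $Q_S$ and have disjoint interiors. Each has volume $1$ by Lemma \ref{lem:linear}.
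\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{recalltheorem}
The sum of $\Vol(Q_S)(t-1)^{|S|-m}$ over all $S\subset E$ of rank $m$ equals $P_D(t)$.
\end{recalltheorem}

\begin{proof}
For a fixed $T$, the sets satisfying \eqref{eq:interval} are $S=(E\setminus T)\cup J$ with $J\subset\away(T)$. Each has rank $m$ and size $m+|J|$. By Proposition \ref{prop:volume} and the binomial theorem,
\[\sum_{S\text{ of rank }m}\Vol(Q_S)(t-1)^{|S|-m}=\sum_T\ \sum_{J\subset\away(T)}(t-1)^{|J|}=\sum_T t^{|\away(T)|}=P_D(t).\qedhere\]
\end{proof}

\begin{example}
Let $D$ have vertices $r$ and $u$, edges $1,2$ from $r$ to $u$, and edges $3,4$ from $u$ to $r$. Then $m=3$, and $Q_E$ is a parallelogram with $a_1+a_2=a_3+a_4$. The tree $T_0=\{1\}$ gives $\rho=(1,0,0,0)$. Raising $a_1$ folds the parallelogram along the diagonal from $a_3$ to $a_4$. The two cells are $\Delta_{\{1\}}$ and $\Delta_{\{2\}}$, which correspond to the two arborescences. The other sets of rank $3$ give four triangles of volume $1$, and indeed $2(t-1)+4=2t+2=P_D(t)$.
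\end{example}

\subsection{Consequences}
The results of Murasugi--Stoimenow and T\'othm\'er\'esz that enter the proof in \cite{HMV} now come out as corollaries.

\begin{corollary}[{\cite{MS,T}}]
The polynomial $P_D(t)$ is independent of $r$ and satisfies $P_D(t)=t^{|\Ver(D)|-1}P_D(1/t)$. The number of arborescences of $D$ rooted at $r$ is $\Vol(Q_E)$.
\end{corollary}

\begin{proof}
The sum in Theorem \ref{thm:main} does not involve $r$. Replacing $\rho$, $f_T$, and $\ell_T$ by their negatives exchanges $\away(T)$ with $T\setminus\away(T)$ throughout the proof. The same sum therefore equals $\sum_T t^{|\Ver(D)|-1-|\away(T)|}$. The last claim is Proposition \ref{prop:volume} for $S=E$.
\end{proof}

Now let $G$ be a connected plane bipartite graph and $L_G$ its special alternating link. Let $D$ be the planar dual of $G$, directed so that a fixed color class of $G$ lies to the right of every edge. Murasugi and Stoimenow \cite[Theorem 2]{MS} proved that $\Delta_{L_G}(-t)\sim P_D(t)$, where $\Delta_{L_G}$ is the Alexander polynomial and $\sim$ is equality up to a factor $\pm t^k$.

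\begin{corollary}[{\cite[Corollary 1.8]{HMV}}]
With $H$ running over the connected spanning subgraphs of $G$,
\[\Delta_{L_G}(-t)\sim\sum_H\Vol(Q_{\Edg(H)})\,(t-1)^{|\Edg(H)|-|\Ver(G)|+1}.\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the signed incidence matrix $A$ of $G$, with all edges directed from one color class to the other. This matrix is totally unimodular and represents $M^*$. Its rank is $|\Ver(G)|-1$, and the sets of full rank are the edge sets of connected spanning subgraphs.
\end{proof}

\begin{remark}
In the terminology of \cite{LP,KMP}, equation \eqref{eq:key} says that $\rho$ is generic and that $\away(T)$ is the set of externally semi-active elements of the basis $E\setminus T$. So it also yields the identity $P_D=f_A$ of \cite[Theorem 5.3]{KMP}.
\end{remark}

\section{On the bijection between the Crowell and Kauffman states}\label{sec:bij}

We keep $G$ and $D$ as above, drawn on the sphere, and write $e^*$ for the edge of $G$ dual to $e\in E$. The bijection below is the one constructed in \cite[Section 6]{HMV}, where its effect on weights is determined through four lemmas. We obtain the weights by viewing one tour as a walk around a tree and also as a walk around the dual tree. This view of the tour is familiar from Kauffman's correspondence between states and trails \cite{K}.

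\subsection{The two state models}
Let $\mathcal G$ be the medial graph of $G$. It has a vertex $v_e$ for each $e\in E$, and its regions correspond to the vertices of $G$ and of $D$. Of the four corners at $v_e$, two opposite ones belong to the ends of $e$ and the other two belong to the ends of $e^*$. Direct $\mathcal G$ clockwise around the regions of the vertices of $G$. Call the color classes of $G$ \textbf{gold} and \textbf{blue}, and give each edge of $\mathcal G$ the color of the vertex of $G$ whose region it borders.

Two opposite edges enter each $v_e$, one gold and one blue. Since the gold class lies on the same side of every edge of $D$, we may choose the direction of $D$ so that
\begin{equation}\label{eq:convention}
\text{the gold edge entering $v_e$ borders the corner of $\fin(e)$, and the blue one that of $\init(e)$.}
\end{equation}
This is the convention used in \cite[Lemma 6.10]{HMV}. The other choice exchanges $\away(T)$ and $T\setminus\away(T)$ below.

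Fix $e_0\in E$ with $\fin(e_0)=r$. Let $v=v_{e_0}$, and let $g_0$ be the gold edge entering $v$. In the normalization of \cite{HMV} that computes $\Delta_{L_G}(-t)$, the two models are as follows. The \textbf{Crowell states} \cite{C} are the arborescences of $\mathcal G$ rooted at $v$, with a factor of $t$ for each gold edge. The \textbf{Kauffman states} \cite{K} are identified with the spanning trees $T$ of $D$, with weight $t^{|T\setminus\away(T)|}$.

\subsection{The bijection}
For $T\subset E$, pair the incoming and outgoing edges at each $v_e$ as follows. If $e\in T$, pair the edges that border the same corner of $G$. If $e\notin T$, pair the edges that border the same corner of $D$. Let $\Phi(T)$ be the closed walk that begins with $g_0$ and follows these pairings. Let $F(T)$ consist of the edges by which $\Phi(T)$ first enters the vertices other than $v$.

We use the BEST Theorem in its bijective form (see the proof of \cite[Theorem 10.2]{S}, with all edges reversed). In a connected digraph with all indegrees and outdegrees equal to $2$, taking first entrances is a bijection from the Eulerian tours beginning with a given edge $g_0$ to the arborescences rooted at $\fin(g_0)$.

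\begin{theorem}[{\cite[Theorem 6.7]{HMV}}]
The map $F$ is a bijection from the spanning trees of $D$ to the arborescences of $\mathcal G$ rooted at $v$. If $G$ has $b$ blue vertices, then $F(T)$ has $|T\setminus\away(T)|+b-1$ gold edges.
\end{theorem}

\begin{proof}
There are two possible pairings at each vertex, so every system of pairings comes from a unique $T\subset E$. The resulting closed walks trace the boundary of a thin neighborhood of the subgraph $(\Ver(D),T)$. This boundary is connected exactly when $T$ is a spanning tree. Hence $\Phi$ is a bijection from spanning trees to Eulerian tours beginning with $g_0$, and $F$ is a bijection by the BEST Theorem.

For a spanning tree $T$, the tour $\Phi(T)$ walks around $T$, and it also walks around the dual tree $T^*=\{e^*\mid e\notin T\}$. Root $T^*$ at the gold vertex whose region borders $g_0$. By \eqref{eq:convention}, $g_0$ also borders the region of $r$, so both walks start at their roots. A walk around a tree that starts at the root first traverses each edge from parent to child. Thus the first entrance to $v_e$ borders the corner of the parent end of $e$ if $e\in T$, and of the parent end of $e^*$ if $e\notin T$.

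For $e\in T$, this entrance is gold if and only if $e\notin\away(T)$, by \eqref{eq:convention}. For $e\notin T$, it is gold if and only if the child end of $e^*$ is blue. As the root of $T^*$ is gold, every blue vertex is the child end of exactly one edge of $T^*$. There are therefore $|T\setminus\away(T)|+b$ gold first entrances. All of them lie in $F(T)$ except $g_0$, the first entrance to $v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin, \emph{Network flows: theory, algorithms, and applications}, Prentice Hall, 1993.

\bibitem{C} R.~H. Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) \textbf{69} (1959), 258--275.

\bibitem{DRS} J.~A. De Loera, J. Rambau, and F. Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem{GY} Y. Gao and T. Yuan, \emph{Trapezoidality of flat arrangement polynomials}, arXiv:2608.21855 (2026).

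\bibitem{HMV} E.~S. Hafner, K. M\'esz\'aros, and A. Vidinas, \emph{On the Alexander polynomial of special alternating links}, arXiv:2401.14927 (2024).

\bibitem{KMP} T. K\'alm\'an, K. M\'esz\'aros, and A. Postnikov, \emph{Trapezoidal property of the generalized Alexander polynomial}, arXiv:2504.20967 (2025).

\bibitem{KM} T. K\'alm\'an and H. Murakami, \emph{Root polytopes, parking functions, and the HOMFLY polynomial}, Quantum Topol. \textbf{8} (2017), 205--248.

\bibitem{K} L.~H. Kauffman, \emph{Formal knot theory}, Princeton University Press, 1983; reprinted by Dover, 2006.

\bibitem{LP} N. Li and A. Postnikov, \emph{Slicing zonotopes}, unpublished manuscript (2013); cited here as described in \cite{HMV,KMP}.

\bibitem{MS} K. Murasugi and A. Stoimenow, \emph{The Alexander polynomial of planar even valence graphs}, Adv. in Appl. Math. \textbf{31} (2003), 440--462.

\bibitem{P} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

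\bibitem{S} R.~P. Stanley, \emph{Algebraic combinatorics: walks, trees, tableaux, and more}, Springer, 2013.

\bibitem{T} L. T\'othm\'er\'esz, \emph{A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids}, arXiv:2204.12419 (2022).

\end{thebibliography}

\end{document}
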